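# Sharp two-sided bounds for solutions of Trudinger's equation on symmetric spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Trudinger's equation $\partial_tu=\Delta_p(u^{1/(p-1)})$, $p>1$, on non-flat symmetric Cartan–Hadamard manifolds of arbitrary rank. For compactly supported initial data we prove non-linear analogues of the two-sided heat kernel bounds of Davies–Mandouvalos and Anker–Ji. In particular, we determine the exact decay rate of solutions. Its polynomial part is governed by a deformation of the Weyl chamber that depends on $p$.

**Contents.** 1. Introduction. 2. Weak solutions. 3. The equation in the Weyl chamber. 4. Construction of barriers. 5. Two-sided bounds for solutions. 6. Appendix.

## 1 Introduction

This paper deals with the long time behaviour of non-negative solutions of *Trudinger's equation*
$$\partial_tu=\Delta_p\big(u^{\frac1{p-1}}\big) \tag{1.1}$$
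on a Riemannian manifold $M$. Here $p>1$ and $\Delta_pv=\operatorname{div}(|\nabla v|^{p-2}\nabla v)$. For $p=2$ this is the heat equation. In $\mathbb R^n$, equation (1.1) has the Barenblatt solution [3]
$$t^{-n/p}\exp\Big(-c_p\big(|x|^p/t\big)^{\frac1{p-1}}\Big). \tag{1.2}$$

Sürig [14] proved upper bounds of the form (1.2) under a relative Faber–Krahn inequality, and also on Cartan–Hadamard manifolds. In [15] he proved a converse of the first result, and an improvement of the second which gives, on the hyperbolic space $\mathbb H^n$, an additional factor $e^{-ct}$ with some $c>0$. For the porous medium equation, sharp estimates in negative curvature are due to Vázquez [19] and Grillo, Muratori and Vázquez [7]. The study of doubly non-linear equations on $\mathbb H^n$ is proposed in [19].

For $p=2$, two-sided bounds were obtained by Davies and Mandouvalos [6] on $\mathbb H^n$, and by Anker, Ji and Ostellari [1, 2] on all symmetric spaces of non-compact type. For $p\ne2$, as far as we know, the exact decay rate has not been determined even on $\mathbb H^n$. We obtain two-sided bounds for every $p>1$ and in every rank.

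Let $M$ be a non-flat, simply connected symmetric space of non-positive curvature. Thus $M$ is the product of a space $G/K$ of non-compact type and a Euclidean factor, which may be trivial. Fix $o\in M$ and write $|x|=d(o,x)$. We use the following standard notation [9]:

- $\mathfrak a\cong\mathbb R^\ell$ is the tangent space at $o$ of a maximal flat, so $\ell$ is the rank of $M$;
- $\alpha$ runs over the positive roots, $m_\alpha$ are their multiplicities, and $\rho=\frac12\sum m_\alpha\alpha$;
- $\mathfrak a^+=\{y:\langle\alpha,y\rangle>0\text{ for all }\alpha\}$ is the Weyl chamber, which contains $\rho$;
- $x^+\in\overline{\mathfrak a^+}$ is the radial part of $x$, that is, $x=g\exp(x^+)o$ for some $g\in K$.

Let $h$ be the positive homogeneous solution of
$$\Delta h+(p-2)|\rho|^{-2}\partial_\rho^2h=0\ \text{ in }\mathfrak a^+,\qquad h=0\ \text{ on }\partial\mathfrak a^+, \tag{1.3}$$
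and let $\kappa>0$ be its degree. This function is unique up to a constant factor (see Subsection 6.1). Set
$$\lambda=\Big(\frac{2|\rho|}p\Big)^p,\qquad D=\ell+2\kappa,\qquad U(x,t)=\Big(\frac{h(x^++\rho)\,e^{-\langle\rho,x^+\rangle}}{t^{D/2}}\Big)^{2/p}e^{-\frac{\lambda t}{p-1}}.$$
Finally, let $\Psi(r)=r^2$ for $r\le1$ and $\Psi(r)=r^{p'}$ for $r\ge1$, where $p'=\frac p{p-1}$.

Throughout, $u$ is a bounded non-negative weak solution of (1.1) in $M\times[0,\infty)$ whose initial function $u_0\not\equiv0$ has compact support, and
$$v=u^{\frac1{p-1}}.$$
Our first main result is the following.

**Theorem 1.1.** *There are $C,c>0$ such that, for all $x\in M$ and $t\ge1$,*
$$c\,U(x,t)\,e^{-Ct\Psi(|x|/t)}\le v(x,t)\le C\,U(x,t)\,e^{-ct\Psi(|x|/t)}. \tag{1.4}$$
*In particular, for $t\ge 1$,*
$$\|u(\cdot,t)\|_{L^\infty(M)}\simeq t^{-\frac{p-1}pD}\,e^{-\lambda t}. \tag{1.5}$$

In rank one we have $D=3$ for every $p$. For $p=2$, the number $D$ is the *pseudo-dimension* of $M$, an integer, and (1.5) agrees with [1]. In higher rank the non-linear problem has new exponents. For example,
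$$D=2+\frac{2\pi}{\arccos\frac{4-p}{p+2}}\qquad\text{for }M=SL_3(\mathbb R)/SO(3). \tag{1.6}$$
This equals $8$ for $p=2$ and is irrational for $p=3$. Note also that for $|x|\le t$ the last factor in (1.4) is Gaussian for every $p$, in contrast with (1.2).

The second main result has the same exponential factor on both sides. For $\xi,w\in\mathfrak a$ define
$$H(\xi)=|\xi|^p-\tfrac2{p-1}|\xi|^{p-2}\langle\rho,\xi\rangle,\qquad L(w)=\max_\xi\big(\langle\xi,w\rangle-H(\xi)\big),$$
$$A(\xi)=\frac{|\xi|^{p-2}}{p-1}\Big(I+(p-2)\frac{\xi\otimes\xi}{|\xi|^2}\Big).$$
We call $w$ *admissible* if the maximum is attained at a single point $\xi(w)\ne0$ and $\nabla^2H(\xi(w))$ is positive definite. For such $w$ put
$$\sigma(w)=\operatorname{tr}\big(A(\xi(w))\,\nabla^2L(w)\big).$$
Let $d_0(y)=\operatorname{dist}(y,\partial\mathfrak a^+)$ and
$$E(x,t)=t^{-\sigma(x^+/t)}\Big(\frac{h(x^++\rho)}{t^\kappa}\Big)^{2/p}e^{-tL(x^+/t)},\qquad\varpi(x)=\frac{1+|x|}{1+d_0(x^+)}.$$

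**Theorem 1.2.** *There is $V_*=V_*(M,p)\in(0,\infty]$ with the following property. For each $V<V_*$ there is $C$ such that, whenever $t\ge1$ and $|x|\le Vt$, the vector $x^+/t$ is admissible and*
$$C^{-1}\varpi(x)^{-C|x|/t}\,E(x,t)\le v(x,t)\le C\,\varpi(x)^{C|x|/t}\,E(x,t). \tag{1.7}$$
*One can take $V_*=\infty$ if $\ell=1$ or if $|p-4|<2\sqrt2$.*

Hence $v\simeq E$ in the part of this region where $|x|\le t/\log(2t)$. The same is true in the whole region if the direction of $x^+$ stays away from the walls. In rank one $\varpi\equiv1$, so that $v\simeq E$ for $|x|\le Vt$ with arbitrary $V$ and $p$. For $p\neq2$, the power of $t$ then varies with the velocity (see (6.1)). We do not determine the exact power of $\varpi$ in higher rank.

The upper bound needs no symmetry if the curvature is negative.

**Corollary 1.3.** *Let $M$ be any Cartan–Hadamard manifold of dimension $n\ge 2$ with sectional curvature at most $-1$. Then the upper bounds (1.4) and (1.7) for $\mathbb H^n$, read as functions of $|x|$ and $t$, hold on $M$. In particular, for $t\ge1$,*
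$$\|u(\cdot,t)\|_{L^\infty(M)}\le C\,t^{-\frac{3(p-1)}p}\exp\Big(-\Big(\frac{n-1}p\Big)^pt\Big),$$
*and this rate is attained on $\mathbb H^n$.*

The mechanism behind these results is as follows. Far from the walls, $v$ is a slow modulation of a plane wave travelling in the direction $\rho$. Along this wave the $p$-Laplacian diffuses $p-1$ times as fast in the direction $\rho$ as in the orthogonal directions, and the walls act as an absorbing boundary. This leads to (1.3).

The main difficulty is to control the non-linear errors near all faces of the chamber at once, although $h$ is not explicit. We do this using the log-concavity of $h$, and by measuring the distance to the walls with the function $h/\partial_\rho h$ (Lemma 4.1).

Several ideas have predecessors. Radial barriers were used for $p=2$ in [2]. Exponents of cones occur in Varopoulos' work on linear diffusion on Lie groups [18]. Comparison with a Dirichlet heat flow is familiar from the theory of Fisher–KPP fronts [8]. Our treatment of critical points is a version of the infimal convolution used in [11].

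In Section 2 we collect the properties of weak solutions that we need. In Section 3 we pass to an equation in $\mathfrak a$. In Section 4 we construct a supersolution and a subsolution of that equation, and in Section 5 we deduce the main results. Section 6 contains examples and an auxiliary lemma.

The letters $c,C$ stand for positive constants that may depend on $M,p,u$ and may vary between lines. We write $f\simeq g$ if $cg\le f\le Cg$. We also set $F(\xi)=|\xi|^{p-2}\xi$ and $A:B=\operatorname{tr}(AB)$.

## 2 Weak solutions

### 2.1 Definition and basic properties

As in [14], a weak solution satisfies $u\in C([0,\infty);L^1(M))$, $v\in L^p_{loc}([0,\infty);W^{1,p}(M))$ and
$$\Big[\int_Mu\psi\Big]_{t_1}^{t_2}+\int_{t_1}^{t_2}\!\!\int_M\big(-u\,\partial_t\psi+\langle F(\nabla v),\nabla\psi\rangle\big)=0$$
for all $0\le t_1<t_2$ and all $\psi\in W^{1,\infty}_{loc}([0,\infty);L^\infty(M))\cap L^p_{loc}([0,\infty);W^{1,p}_0(M))$. For the existence theory see [16].

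In local coordinates in which the Riemannian measure is the Lebesgue measure, (1.1) satisfies the standard structure conditions. Hence $v$ is continuous for $t>0$ and satisfies the parabolic Harnack inequality in small cylinders of size $r\times r^p$ [4, 17].

On a symmetric space the Harnack constants are uniform, by homogeneity. Chaining along a geodesic gives, for $t'>t\ge t_1>0$,
$$v(x,t)\le v(x',t')\exp\Big(C_{t_1}\Big(1+t'-t+\Big(\frac{d(x,x')^p}{t'-t}\Big)^{\frac1{p-1}}\Big)\Big). \tag{2.1}$$
Since $u_0\not\equiv0$, the function $v$ is positive somewhere at some time $t_1\in(0,\frac12)$. Therefore
$$v(x,t)\ge\exp\big(-Ct\,(1+(|x|/t)^{p'})\big)\qquad\text{for }t\ge1. \tag{2.2}$$

We also use two results of [14, Lemmas 3.2 and 4.3]. For $q=\max(p,p')$ and $t\ge 1$ they give
$$\int_{\{d(\cdot,\operatorname{supp}u_0)\ge r\}}u^q(\cdot,t)\le e^{-c(r^p/t)^{1/(p-1)}}\int_Mu_0^q,\qquad u(x,t)^q\le C\int_{t-1}^t\int_{B(x,1)}u^q.$$
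The last constant depends on the Sobolev constant of $B(x,1)$, which is uniformly bounded on a Cartan–Hadamard manifold [10]. Thus, on every such manifold,
$$v(x,t)\le C_T\exp\big(-c_T|x|^{p'}\big)\qquad\text{for }1\le t\le T. \tag{2.3}$$

### 2.2 Touching by smooth functions

For a function $f$ on $M\times\mathbb R$ put
$$\mathcal Qf=\partial_tf-\tfrac1{p-1}\Delta_pf-|\nabla f|^p.$$
If $\phi=e^f$, then $\partial_t\phi^{p-1}-\Delta_p\phi=(p-1)\phi^{p-1}\mathcal Qf$. Fix an even integer $j>\max(2,p')$.

The next lemma says that weak solutions are viscosity solutions (cf. [13]). We prove it in the form needed here.

**Lemma 2.1.** *Let $t_*>0$ and $v(x_*,t_*)>0$, and let $f$ be smooth near $(x_*,t_*)$. Local extrema are understood relative to $\{t\le t_*\}$.*

*(a) Let $\nabla f(x_*,t_*)\ne0$. If $\log v-f$ has a local minimum at $(x_*,t_*)$, then $\mathcal Qf\ge0$ there. If it has a local maximum, then $\mathcal Qf\le0$ there.*

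*(b) If $f=a(t)-Cd(x,x_*)^j$ and $\log v-f$ has a local minimum at $(x_*,t_*)$, then $a'(t_*)\ge0$.*

**Proof.** Consider a minimum, and suppose that $\mathcal Qf(x_*,t_*)<0$. In both cases $F(\nabla f)$ is $C^1$ near the point. In (b) this holds because $(j-1)(p-1)>1$, and then $\mathcal Qf(x_*,t_*)=a'(t_*)$.

Subtracting $d(x,x_*)^j+(t-t_*)^2$ from $f$ makes the minimum strict and does not change $\mathcal Qf(x_*,t_*)$. After adding a constant to $f$, the minimum is $0$.

Put $\phi=e^{f+\delta}$ with $0<\delta<1$. On a small closed cylinder $Z$ with top time $t_*$, independent of $\delta$, the function $v$ lies between positive constants and
$$\partial_t\phi^{p-1}-\Delta_p\phi\le-\varepsilon_0<0.$$
For small $\delta$, the function $\zeta=(\phi^{p-1}-u)_+$ vanishes near the parabolic boundary of $Z$. Moreover, $\zeta\le C\delta$ and $\zeta\not\equiv0$. Subtract the equation for $u$ from the last inequality and test with $\zeta$, using Steklov averages. The time derivative contributes $\frac12\int\zeta^2(\cdot,t_*)\geq 0$, so
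$$\int_Z\langle F(\nabla\phi)-F(\nabla v),\nabla\zeta\rangle\le-\varepsilon_0\int_Z\zeta. \tag{2.4}$$

Let $\mathcal M=\langle F(\nabla\phi)-F(\nabla v),\nabla\phi-\nabla v\rangle\ge0$. Since $\nabla\phi$ is bounded, strict monotonicity and the growth of $F$ give, for every $\varepsilon>0$,
$$|F(\nabla\phi)-F(\nabla v)|\le\varepsilon+C_\varepsilon\mathcal M.$$
On $\{\zeta>0\}$ we have
$$\nabla\zeta=(p-1)v^{p-2}(\nabla\phi-\nabla v)+(p-1)(\phi^{p-2}-v^{p-2})\nabla\phi,$$
and $|\phi^{p-2}-v^{p-2}|\le C\zeta$. So the integrand on the left of (2.4) is at least $c\mathcal M-C\zeta(\varepsilon+C_\varepsilon\mathcal M)$ on this set. Choosing first $\varepsilon$ and then $\delta$ small, we make it at least $-\frac12\varepsilon_0\zeta$. This contradicts (2.4).

For a maximum, reverse the signs and use $\phi=e^{f-\delta}$ and $\zeta=(u-\phi^{p-1})_+$. ∎

## 3 The equation in the Weyl chamber

### 3.1 Radial and horospherical functions

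For a function $f$ on $\mathfrak a\times\mathbb R$ with $\nabla f\ne0$ put
$$\mathcal Pf=\partial_tf-A(\nabla f):\nabla^2f-H(-\nabla f).$$

The map $x\mapsto x^+$ is $1$-Lipschitz. Over $\mathfrak a^+$ it is a Riemannian submersion with fibre volume proportional to $\prod\sinh^{m_\alpha}\langle\alpha,x^+\rangle$, see [9]. Hence, for $x^+\in\mathfrak a^+$,
$$\Delta_p\big(f(x^+,t)\big)=\operatorname{div}F(\nabla f)+\sum_\alpha m_\alpha\coth\langle\alpha,x^+\rangle\,\langle\alpha,F(\nabla f)\rangle.$$
Since $F'=(p-1)A$, it follows that
$$\big|\mathcal Q\big(f(x^+,t)\big)-(\mathcal Pf)(x^+,t)\big|\le C_0\,e^{-c\,d_0(x^+)}|\nabla f|^{p-1}\qquad\text{if }d_0(x^+)\ge1. \tag{3.1}$$

For upper bounds there is a statement without error term, which is valid also on the walls.

**Lemma 3.1.** *Let $f$ be smooth near $(x_*^+,t_*)$, with $-\nabla f(x_*^+,t_*)\in\mathfrak a^+$. If $\log v(x,t)-f(x^+,t)$ has a finite local maximum at $(x_*,t_*)$ relative to $\{t\le t_*\}$, then $\mathcal Pf(x_*^+,t_*)\le0$.*

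**Proof.** Write $x_*=g\exp(x_*^+)o$ with $g\in K$. Let $\mathcal N^-$ be the nilpotent group associated with the negative roots. Define $P:M\to\mathfrak a$ by the Iwasawa decomposition
$$g^{-1}x\in\mathcal N^-\exp(P(x))o.$$
Then $P$ is a smooth Riemannian submersion and $P(x_*)=x_*^+$. In these coordinates the Riemannian measure has density $e^{2\langle\rho,P\rangle}$. Therefore
$$\mathcal Q\big(f(P(x),t)\big)=(\mathcal Pf)(P(x),t).$$

By Kostant's convexity theorem [12], $P(x)$ lies in the convex hull of the Weyl group orbit of $x^+$. In particular, $x^+-P(x)$ is a non-negative combination of positive roots. Near $(x_*^+,t_*)$ the function $f$ decreases along each positive root. So $f(P(x),t)\ge f(x^+,t)$ near $(x_*,t_*)$, with equality at that point. Now apply Lemma 2.1(a) to $f(P(x),t)$. ∎

**Corollary 3.2.** *For all $\xi\in\mathfrak a^+$, $x\in M$ and $t\ge1$,*
$$\log v(x,t)\le-\langle\xi,x^+\rangle+tH(\xi)+C(1+|\xi|^p). \tag{3.2}$$

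**Proof.** Let $f(y,t)=-\langle\xi,y\rangle+tH(\xi)+\varepsilon t$, so that $\mathcal Pf=\varepsilon>0$. By (2.3), the function $\log v(x,t)-f(x^+,t)$ attains its maximum on $M\times[1,T]$. By Lemma 3.1 it does so at $t=1$. There it is at most $C(1+|\xi|^p)$, by (2.3) and Young's inequality. Let $\varepsilon\to0$. ∎

### 3.2 The Hamiltonian

Put $\xi_0=\frac2p\rho$. Since $A(\xi)\xi=F(\xi)$, we have
$$\nabla H(\xi)=pA(\xi)(\xi-\xi_0)\qquad\text{for }\xi\ne0.$$
Also $H(\xi_0)=-\frac\lambda{p-1}<0=H(0)$. Thus $\xi_0$ is the unique minimum point of $H$, and $\nabla^2H(\xi_0)=pA(\xi_0)$. In particular, $w=0$ is admissible.

By the superlinear growth of $H$ and the implicit function theorem, the admissible set is open. On this set $\xi(w)$ is smooth, and
$$\nabla H(\xi(w))=w,\qquad\nabla L(w)=\xi(w),\qquad\nabla^2L(w)=\nabla^2H(\xi(w))^{-1}.$$
Consequently,
$$L(0)=\frac\lambda{p-1},\qquad\nabla L(0)=\frac2p\rho,\qquad\sigma(0)=\frac\ell p. \tag{3.3}$$

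Now let $w\in\overline{\mathfrak a^+}$ be admissible. On the sphere $|\xi|=r$, the function $\langle\xi,w\rangle-H(\xi)$ is largest in the direction of $rw+\frac2{p-1}r^{p-1}\rho$. Together with the convexity of $L$, this gives
$$\xi(w)\in\mathfrak a^+,\qquad L(w)\ge L(0)+\langle\xi_0,w\rangle\ge L(0)>0. \tag{3.4}$$

## 4 Construction of barriers

In this section and in Subsection 5.1 we use linear coordinates on $\mathfrak a$ in which $A(\xi_0):\nabla^2$ is the Laplacian. The symbols $|\cdot|$, $\nabla$, $\Delta$, $d_0$ and the dot product refer to these coordinates. The operator $\mathcal P$ is unchanged: $\xi$ and $\nabla f$ are treated as covectors, and "$\xi\in\mathfrak a^+$" keeps its previous meaning. In these coordinates $A(\xi_0)=I$ and $h$ is harmonic.

### 4.1 The function $h$

**Lemma 4.1.** *The function $s=h/\partial_\rho h$ is smooth, positive and homogeneous of degree one in $\mathfrak a^+$. Moreover:*

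*(i) the matrix $-\nabla^2\log h$ is non-negative, and its trace is $|\nabla\log h|^2\simeq s^{-2}$;*

*(ii) $s\simeq d_0$, $\ \partial_\rho s\ge1/\kappa$, $\ |\nabla s|\le C$ and $|\nabla^2s|\le C/s$;*

*(iii) $(\Delta+2\nabla\log h\cdot\nabla)\,s^{-1/2}=-\frac14s^{-5/2}|\nabla s|^2$;*

*(iv) $c\,d_0(y)^\kappa\le h(y)\le C|y|^\kappa$.*

**Proof.** By separation of variables, the first Dirichlet eigenfunction of $\mathfrak a^+\cap\{|y|<r\}$ is $h(y)\psi(|y|/r)$, with a fixed continuous function $\psi$ such that $\psi(0)=1$. The first Dirichlet eigenfunction of a bounded convex domain is log-concave, by a theorem of Brascamp and Lieb [5]. Letting $r\to\infty$, we see that $h$ is log-concave.

The function $h_1=h^{1/\kappa}$ is homogeneous of degree one and has convex superlevel sets. Hence it is concave and superadditive. This gives $\partial_zh>0$ for every $z\in\mathfrak a^+$. Since $\mathfrak a^+$ contains a ball around $\rho$, we obtain $|\nabla h|\simeq\partial_\rho h>0$. Together with $\Delta h=0$, this proves (i). Also $y-c\,d_0(y)\rho\in\mathfrak a^+$, so $h(y)\ge h(c\,d_0(y)\rho)$. With homogeneity this proves (iv).

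From $s=h_1/(\kappa\,\partial_\rho h_1)$ and the concavity of $h_1$ we get $\partial_\rho s\ge1/\kappa$. From $\nabla(1/s)=(\nabla^2\log h)\rho$ and (i) we get $|\nabla s|\le C$.

Along the segment from $y$ to a nearest boundary point, $\log h\to-\infty$. By (i), the infimum of $s$ on this segment is $0$. Hence $s(y)\le Cd_0(y)$. The interior estimates $|\nabla^ih|\le Ch\,d_0^{-i}$, $i\le3$, for positive harmonic functions give the remaining parts of (ii).

Finally, $\partial_\rho h$ is harmonic, so $(\Delta+2\nabla\log h\cdot\nabla)(1/s)=0$. The chain rule gives (iii). ∎

### 4.2 The ansatz

Fix $0<V_1<V_2$ such that every element of $W=\{w\in\overline{\mathfrak a^+}:|w|\le V_2\}$ is admissible. We work in
$$\Omega=\{(y,t):y\in\mathfrak a^+,\ |y|<V_2t,\ t\ge3\},$$
and write $w=y/t$ and $\mathcal T=\partial_t+w\cdot\nabla$. The operator $\mathcal T$ annihilates all functions of $w$.

Let $f=-tL(w)+\varphi$ and $k=\nabla\varphi$. With $\xi=\xi(w)$ we have $\nabla f=-\xi+k$ and $\partial_tf=H(\xi)+\partial_t\varphi$. Therefore
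$$\mathcal Pf=\mathcal T\varphi+A(\xi-k):\big(t^{-1}\nabla^2L(w)-\nabla^2\varphi\big)-R(w,k), \tag{4.1}$$
where
$$R(w,k)=H(\xi-k)-H(\xi)+w\cdot k\ \ge\ c|k|^2(1+|k|)^{p-2}. \tag{4.2}$$
The inequality holds for small $k$ because $\nabla^2H(\xi)>0$, and for large $k$ by the growth of $H$. In between it follows from the uniqueness of $\xi(w)$ and the compactness of $W$.

Let $A_w=A(\xi(w))$, and let $Q_w$ be the quadratic form $\frac1p\nabla^2H(\xi(w))$. Both are smooth in $w$, positive definite on $W$, and equal to $I$ at $w=0$. For small $|k|$, (4.1) gives
$$\mathcal Pf=\mathcal T\varphi+\frac{\sigma(w)}t-A_w:\nabla^2\varphi-\frac p2Q_w(k)+O\Big(|k|\big(t^{-1}+|\nabla^2\varphi|+|k|^2\big)\Big). \tag{4.3}$$

For a parameter $N\ge2$ set
$$\chi_+=\log h+s^{-1/2},\qquad\chi_-=\log h-Ns^{-1/2},\qquad b=\tfrac N2s^{-3/2}.$$
Then $\nabla\chi_-=\nabla\log h+b\nabla s$ and $\partial_\rho\chi_-\ge1/s+b/\kappa$. Lemma 4.1 gives, with constants independent of $N$,
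$$|\nabla\chi_-|\simeq\frac1s+b,\qquad|\nabla^2\chi_-|\le\frac Cs\Big(\frac1s+b\Big),\qquad\Delta\chi_-+|\nabla\chi_-|^2=\Big(\frac b{2s}+b^2\Big)|\nabla s|^2. \tag{4.4}$$
So we can fix $C_1>0$, independent of $N$, such that $\Lambda=1+C_1|w|$ satisfies
$$\Lambda^{-1}I\le A_w,\,Q_w\le\Lambda I,\qquad|(A_w-I):\nabla^2\chi_-|\le(\Lambda-1)|\nabla\chi_-|^2. \tag{4.5}$$

Put $\theta_+=\Lambda^{-3}$ and $\theta_-=\Lambda^2$. The barriers are $f_\pm=-tL(w)+\varphi_\pm$, where
$$\varphi_\pm=-\sigma(w)\log t+\frac2p\Big(\kappa\log|w|+\theta_\pm\,\big(\chi_\pm-\kappa\log|y|\big)\Big)\pm\big(\Gamma_\pm-t^{-1/5}\big).$$
Here $\Gamma_+=g_+(|w|)\log t$ and $\Gamma_-=g_-(|w|)$, with smooth non-decreasing functions $g_\pm$ that vanish on $[0,V_1]$ and are chosen as follows.

- The value $g_+(V_2)$ is finite and so large that $\varphi_+\ge0$ when $|w|=V_2$ and $s\ge1$. This is possible because the other terms are $O(\log t)$ there, by Lemma 4.1(iv).
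- Near $V_2$ we have $g_-(r)=(V_2-r)^{-1}$.

For bounded $t$, the function $f_-$ tends to $-\infty$ as $s\to0$ or $|w|\to V_2$. Since $\theta_\pm=1+O(|w|)$, Lemma 4.1(iv) gives, for $d_0(y)\ge1$ and $|w|\le V_1$,
$$\varphi_\pm=-\sigma(w)\log t+\frac2p\log\frac{h(y)}{t^\kappa}+O\Big(1+|w|\log\frac{|y|}{d_0(y)}\Big). \tag{4.6}$$

Next we estimate the derivatives. Put $\nu=(\log t+1/s)/t$. In $\Omega$ we have $s\le C|y|\le Ct$ and
$$\big|\chi_\pm-\kappa\log|y|\big|\le C_Nt\nu,\qquad|\theta_\pm-1|\le\frac{C|y|}t,\qquad|\nabla\theta_\pm|\le\frac Ct,\qquad|\nabla^2\theta_\pm|\le\frac C{t|y|}.$$
Hence, with implied constants that may depend on $N$,
$$\begin{aligned}\nabla\varphi_\pm&=\tfrac2p\theta_\pm\nabla\chi_\pm\pm\nabla\Gamma_\pm+O(\nu),\\ \nabla^2\varphi_\pm&=\tfrac2p\theta_\pm\nabla^2\chi_\pm\pm\nabla^2\Gamma_\pm+O\big(\nu(s^{-1}+|\nabla\chi_\pm|)\big).\end{aligned} \tag{4.7}$$
Since $h(y)/|y|^\kappa$ is a function of $w$ and $\mathcal Ts=s/t$, we also have
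$$\mathcal T\varphi_++\frac\sigma t\ge\frac15t^{-6/5}-\frac{\theta_+}{p\,t\sqrt s},\qquad\mathcal T\varphi_-+\frac\sigma t=-\frac15t^{-6/5}+\frac{N\theta_-}{p\,t\sqrt s}. \tag{4.8}$$
Finally, Young's inequality gives, for $s\ge1$ and every $\delta>0$,
$$\frac1{t\sqrt s}+\frac\nu s+\nu^2\le\delta s^{-5/2}+C_\delta\,t^{-5/4}. \tag{4.9}$$

### 4.3 A supersolution

**Lemma 4.2.** *There are $s_0\geq 1$ and $t_0$ such that $\mathcal Pf_+>0$ and $-\nabla f_+\in\mathfrak a^+$ in $\Omega\cap\{s\ge s_0,\ t\ge t_0\}$.*

**Proof.** Let $s\ge1$. We have $\nabla\Gamma_+=O(\nu)$ and $\nabla^2\Gamma_+=O(\nu/s)$. By (4.7), $|k|\le C(1/s+\nu)$, which is small if $s_0$ and $t_0$ are large. By (3.4), $\xi(W)$ is a compact subset of $\mathfrak a^+$. This proves the second claim.

From (4.3), (4.7) and (4.8) we obtain
$$\mathcal Pf_+\ge\frac2p\theta_+J+\frac15t^{-6/5}-C\Big(s^{-3}+\frac1{t\sqrt s}+\frac\nu s+\nu^2\Big),$$
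where $J=-A_w:\nabla^2\chi_+-\theta_+Q_w(\nabla\chi_+)$. We insert $\chi_+=\log h+s^{-1/2}$ and split $J$ into three parts.

- The terms containing only $\log h$ are at least $(\Lambda^{-1}-\Lambda^{-2})|\nabla\log h|^2\ge c|w|s^{-2}$, by Lemma 4.1(i) and (4.5).
- The terms linear in $s^{-1/2}$ equal $\frac14s^{-5/2}|\nabla s|^2+O(|w|s^{-5/2})$, by Lemma 4.1(ii), (iii).
- The term quadratic in $s^{-1/2}$ is $O(s^{-3})$.

Since $|\nabla s|\ge c$, we get $J\ge cs^{-5/2}$ for large $s$. By (4.9), for $s\ge s_0$,
$$\mathcal Pf_+\ge cs^{-5/2}+\tfrac15t^{-6/5}-Ct^{-5/4},$$
which is positive for large $t$. ∎

### 4.4 A subsolution

The function $f_-$ has critical points, where the equation is singular if $p<2$. Part (b) of the next lemma will be used near those points.

**Lemma 4.3.** *For every $\eta\in(0,1)$ there are $N$, $t_0$ and $c>0$ such that the following holds in $\Omega\cap\{t\ge t_0\}$.*

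*(a) If $|\nabla f_-|\ge\eta$, then $\mathcal Pf_-\le-c(1+s)^{-3}|\nabla f_-|^{p-1}$.*

*(b) If $|\nabla f_-|\le\eta$, then $\mathcal Tf_-\le-\frac12L(0)$.*

**Proof.** We drop the index "$-$". In the estimates below, $c$ and $C$ do not depend on $N$. The symbol $o(\cdot)$ refers to $t\to\infty$ with $N$ fixed, uniformly in $y$. Put
$$\gamma=|\nabla\Gamma|,\qquad\beta=\frac1s+b+\gamma.$$
Since $|g''|+g'\le C(1+(g')^{3/2})$, we have
$$|\nabla^2\Gamma|\le C\big(t^{-2}+t^{-1/2}\gamma^{3/2}\big)\le C\big(t^{-3/2}+t^{-1/6}\gamma^2\big). \tag{4.10}$$

The gradients of $\chi$ and $\Gamma$ cannot cancel. Indeed, $\nabla\Gamma=\gamma y/|y|$ vanishes for $|y|\le V_1t$, while by homogeneity $y\cdot\nabla\chi=\kappa+bs\le\kappa+N+b$. Hence (4.7) gives
$$|k|^2=\Big(\frac{2\theta}p\Big)^2|\nabla\chi|^2+\gamma^2+O_N\big(\nu\beta+\nu^2+\beta^2/t\big). \tag{4.11}$$
We distinguish two cases by means of a constant $\beta_0\in(0,1)$. The order of choices is $\beta_0$, then $N$, then $t_0$.

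*Case 1: $\beta\le\beta_0$.* Then $s\ge1$ and $|k|\le C\beta+O_N(\nu)$. So (4.3) applies if $\beta_0$ is small and $t$ is large. Put
$$S=\frac bs+b^2+\gamma^2+t^{-6/5},$$
and note that $b/s\ge s^{-5/2}$. By (4.9), (4.10) and Young's inequality, each of the quantities
$$\nu\beta,\qquad\nu^2,\qquad\beta/t,\qquad\frac1{t\sqrt s},\qquad|\nabla^2\Gamma|$$
is $o(S)$. In particular, the error term in (4.3) is at most $C\beta^3+o(S)$.

Using $Q_w(k)\ge\Lambda^{-1}|k|^2$ and $\theta=\Lambda^2$, together with (4.7), (4.8) and (4.11), we get
$$\mathcal Pf\le-\frac15t^{-6/5}-\frac{2\theta}p\big(A_w:\nabla^2\chi+\Lambda|\nabla\chi|^2\big)-c\gamma^2+C\beta^3+o(S).$$
By (4.5) and (4.4), the bracket is at least $\Delta\chi+|\nabla\chi|^2\ge c(b/s+b^2)$. Moreover,
$$\beta^3\le9(s^{-3}+b^3+\gamma^3)\le9\beta_0^{1/2}S.$$
We can therefore fix $\beta_0$, independently of $N$, such that $\mathcal Pf\le-cS\le-cs^{-5/2}$ for large $t$. Since $\nabla f$ is bounded in this case, (a) follows.

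*Case 2: $\beta>\beta_0$.* If $s\le N$, then $1/s\le2b/\sqrt N$. If $s>N$, then $1/s\le\beta/(N\beta_0)$. So $1/s\le\varepsilon_N\beta$, where $\varepsilon_N\to0$ as $N\to\infty$. Also $\nu=o(\beta)$. Thus (4.4), (4.7), (4.8), (4.10) and (4.11) give, for large $t$,
$$|k|\simeq\beta,\qquad|\nabla^2\varphi|\le(C\varepsilon_N+o(1))\beta^2,\qquad\mathcal T\varphi=o(\beta).$$
If $|\nabla f|=|\xi-k|\ge\eta$, then $|A(\xi-k)|\le C_\eta(1+|k|)^{p-2}$. By (4.1) and (4.2),
$$\mathcal Pf\le o(\beta)-\big(c-C_\eta\varepsilon_N-o(1)\big)(1+|k|)^{p-2}\beta^2.$$
Fix $N$ with $C_\eta\varepsilon_N<c/2$. Since $\beta\simeq1+|k|$ and $p>1$, we obtain $\mathcal Pf\le-c(1+|k|)^p$ for large $t$. This proves (a).

Finally, let $|\nabla f|\le\eta$. Then $k$ is bounded, so $\beta$ is bounded in both cases. By (4.8), $\mathcal T\varphi=O_N(1/t)$. Since $\mathcal Tf=-L(w)+\mathcal T\varphi$, part (b) follows from (3.4). ∎

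## 5 Two-sided bounds for solutions

### 5.1 Comparison with the barriers

**Lemma 5.1.** *There are $N,\tau,t_0,C$ such that, for $t\ge t_0$,*
$$\log v(x,t)\le f_+(x^++\tau\rho,t)+C\qquad\text{if }(x^++\tau\rho,t)\in\Omega, \tag{5.1}$$
$$\log v(x,t)\ge f_-(x^+-\tau\rho,t)-C\qquad\text{if }(x^+-\tau\rho,t)\in\Omega. \tag{5.2}$$
*The number $\tau$ can be taken arbitrarily large.*

**Proof.** *Upper bound.* Let $\tau$ be so large that $s(x^++\tau\rho)\ge s_0$ for all $x$. Consider the function $\log v(x,t)-f_+(x^++\tau\rho,t)$ on the compact set
$$\{(x,t):|x^++\tau\rho|\le V_2t,\ t_0\le t\le T\}.$$
By Lemmas 3.1 and 4.2, its maximum is attained where $t=t_0$ or where $|x^++\tau\rho|=V_2t$.

At $t=t_0$ the function is bounded above, because $v$ is bounded. On the lateral boundary, apply (3.2) with $\xi=\xi(w)$ and $w=(x^++\tau\rho)/t$. By the choice of $g_+$, this gives
$$\log v\le-tL(w)+C\le f_++C.$$
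Neither bound depends on $T$, and (5.1) follows.

*Lower bound.* For $z\in\mathfrak a$ with $|z|<1$, let $\omega(z)=|z|^j/(1-|z|^2)$. As $z\to0$,
$$|A(\nabla\omega):\nabla^2\omega|\le C|z|^{(j-1)(p-1)-1}\to0.$$
Moreover, $|\nabla\omega|$ is strictly increasing in $|z|$. Hence there is $\eta\in(0,1)$ such that
$$V_2\eta+|A(\nabla\omega):\nabla^2\omega|+|H(\nabla\omega)|+C_0|\nabla\omega|^{p-1}<\tfrac12L(0)\qquad\text{if }0<|\nabla\omega|\le\eta, \tag{5.3}$$
where $C_0$ is the constant of (3.1) in the present coordinates. Apply Lemma 4.3 with this $\eta$.

Consider
$$\Theta(x,y,t)=\log v(x,t)-f_-(y,t)+\omega(x^+-\tau\rho-y)$$
on the set where $(y,t)\in\Omega$, $t_0\le t\le T$ and $|x^+-\tau\rho-y|<1$. On this bounded set $\log v$ is bounded, by (2.2). Also $\Theta\to+\infty$ at its lateral boundary. So $\Theta$ attains its minimum at some point $(x_*,y_*,t_*)$. We claim that $t_*=t_0$ if $\tau$ is large, independently of $T$.

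Suppose that $t_*>t_0$, and put $z_*=x_*^+-\tau\rho-y_*$. Differentiation in $y$ gives
$$\nabla f_-(y_*,t_*)=-\nabla\omega(z_*).$$
Since $d_0$ is superadditive on $\mathfrak a^+$, we have $d_0(x_*^+)\ge d_0(y_*)+c\tau\ge1$ for large $\tau$.

Assume first that $|\nabla f_-(y_*,t_*)|\ge\eta$. Keep $z=z_*$ fixed and set $f(x,t)=f_-(x^+-\tau\rho-z_*,t)$. Then $\log v-f$ has a local minimum at $(x_*,t_*)$. By (3.1) and Lemma 4.3(a), with $s=s(y_*)$,
$$\mathcal Qf\le\big(C_0e^{-c(s+\tau)}-c(1+s)^{-3}\big)|\nabla f_-|^{p-1}<0$$
at this point, provided that $\tau$ is large. This contradicts Lemma 2.1(a).

Assume now that $|\nabla f_-(y_*,t_*)|<\eta$. By Lemma 4.3(b),
$$\partial_tf_-(y_*,t_*)\le-\tfrac12L(0)+V_2\eta<0.$$
Keep $y=y_*$ fixed and set $f(x,t)=f_-(y_*,t)-\omega(x^+-\tau\rho-y_*)$. Again $\log v-f$ has a local minimum at $(x_*,t_*)$.

If $z_*\ne0$, then (3.1) and (5.3) give $\mathcal Qf<0$, contrary to Lemma 2.1(a). If $z_*=0$, then $\omega(x^+-x_*^+)\le Cd(x,x_*)^j$ near $x_*$. So the minimum persists when $f$ is replaced by $f_-(y_*,t)-Cd(x,x_*)^j$, contrary to Lemma 2.1(b).

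Thus $t_*=t_0$, and $\Theta\ge-C$ with $C$ independent of $T$. Taking $y=x^+-\tau\rho$ gives (5.2). ∎

**Proof of Theorem 1.2.** By Subsection 3.2, every sufficiently small $V_2$ is allowed in Section 4. By Lemma 6.1 below, every $V_2$ is allowed if $\ell=1$ or $|p-4|<2\sqrt2$. The two norms on $\mathfrak a$ are equivalent, so it suffices to prove (1.7) for $|x^+|\le\frac12V_1t$. For bounded $t$ it follows from the continuity and positivity of $v$. Let $t$ be large.

Write $x=g\exp(x^+)o$, and put $x'=g\exp(x^++2\tau\rho)o$ and $y=x^++\tau\rho$. The distance $d(x,x')$ is a constant, so $v(x,t)\ge c\,v(x',t-1)$ by (2.1). Lemma 5.1 gives
$$f_-(y,t-1)-C\le\log v(x,t)\le f_+(y,t)+C.$$

We now apply (4.6) to both sides. The functions $tL(y/t)$ and $\sigma(y/t)\log t$ have bounded first derivatives on $\{y/t\in W,\ t\ge3\}$. So the shifts in $y$ and $t$ change them by $O(1)$. Also $h(y)\simeq h(x^++\rho)$ by Lemma 4.1, and $|y|/d_0(y)\simeq\varpi(x)$. Therefore
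$$|\log v(x,t)-\log E(x,t)|\le C\Big(1+\frac{|x|}t\log\varpi(x)\Big),$$
which is (1.7). ∎

### 5.2 Global estimates

We return to the original norm on $\mathfrak a$, for which $|x^+|=|x|$.

**Proof of Theorem 1.1.** Put $w=x^+/t$. Fix $0<\varepsilon<\min(1,V_*)$ such that
$$L_1(w):=L(w)-L(0)-\langle\xi_0,w\rangle\simeq|w|^2\qquad\text{for }|w|\le\varepsilon.$$

Let first $|w|\le\varepsilon$. Then Theorem 1.2 and (3.3) give
$$\log v=\log U-tL_1(w)+O\big(1+|w|\log(2t)\big).$$
Since $|w|\log(2t)\le\delta t|w|^2+C_\delta$ for every $\delta>0$, this proves (1.4).

Let now $|w|\ge\varepsilon$, so that $t\Psi(|w|)\ge c(t+|x|)$. We have $h(\rho)\le h(x^++\rho)\le C(1+|x|)^\kappa$. So the polynomial factors in $U$ can be absorbed into $e^{\pm\delta t\Psi(|w|)}$, for any $\delta>0$. The lower bound now follows from (2.2).

For the upper bound, let $\Psi^*(r)=r^2$ for $r\le1$ and $\Psi^*(r)=r^p$ for $r\ge1$. Then
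$$H(\xi_0+z)\le H(\xi_0)+C\Psi^*(|z|),\qquad|\xi_0+z|^p\le C\big(1+\Psi^*(|z|)\big).$$
Take $z=\delta\,\Psi(|w|)\,w/|w|^2$ with $0<\delta<1$. Then $\xi_0+z\in\mathfrak a^+$ and $\Psi^*(|z|)\le\delta^{\min(p,2)}\Psi(|w|)$. By (3.2),
$$\log v\le C-\langle\xi_0,x^+\rangle-\frac{\lambda t}{p-1}-\big(\delta-C\delta^{\min(p,2)}\big)\,t\Psi(|w|).$$
Choosing $\delta$ small completes the proof of (1.4).

The function $h(y+\rho)e^{-\langle\rho,y\rangle}$ is bounded on $\overline{\mathfrak a^+}$. Indeed, it does not depend on the Euclidean variables, and $\langle\rho,y\rangle$ dominates the norm of the remaining ones. This gives the upper bound in (1.5). The lower bound is (1.4) at $x=o$. ∎

**Proof of Corollary 1.3.** Let $\mathfrak a=\mathbb R$, $\rho=\frac{n-1}2$ and $x^+=|x|$. The proofs of the upper bounds used only the boundedness and continuity of $v$, the estimate (2.3), and Lemma 3.1. It remains to prove that lemma on $M$.

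If $x_*\ne o$, let $P(x)=|x|$. If $x_*=o$, let $P(x)=d(x,o')-d(o,o')$ for some $o'\ne o$. In both cases $P$ is smooth near $x_*$, $|\nabla P|=1$, and $P(x)\le|x|$ with equality at $x_*$. By the Laplacian comparison theorem, $\Delta P\ge n-1=2\rho$.

Since $f$ is decreasing, $\log v-f(P(x),t)$ also has a local maximum at $(x_*,t_*)$. By Lemma 2.1(a),
$$0\ge\mathcal Q\big(f(P,t)\big)=\mathcal Pf+\frac{\Delta P-2\rho}{p-1}\,|\nabla f|^{p-1}\ge\mathcal Pf$$
at that point, as required. ∎

## 6 Appendix

### 6.1 The exponents $D$ and $\sigma$

Let $\mathcal C_p$ be the image of $\mathfrak a^+$ under the linear map that divides the $\rho$-coordinate by $\sqrt{p-1}$ and fixes $\rho^\perp$. This map turns (1.3) into the Dirichlet problem for the Laplacian in $\mathcal C_p$. For $\ell\ge2$, the angular part of $h$ is therefore the first Dirichlet eigenfunction of $\mathcal C_p\cap\mathbb S^{\ell-1}$. If $\mu_1$ is the corresponding eigenvalue, then
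$$\kappa(\kappa+\ell-2)=\mu_1,\qquad D=2+\sqrt{(\ell-2)^2+4\mu_1}.$$
By uniqueness, $h$ does not depend on the Euclidean variables.

*Rank one.* Here $h(y)=y$ and $D=3$. Let $\xi\ge2\rho/p$ be the solution of $p\xi^{p-1}-2\rho\xi^{p-2}=|x|/t$. Theorem 1.2 says that, for $|x|\le Vt$,
$$v(x,t)\simeq\Big(\frac{1+|x|}t\Big)^{2/p}t^{-\sigma}e^{-\xi|x|+tH(\xi)},\qquad\sigma=\frac\xi{p(p-1)\xi-2(p-2)\rho}. \tag{6.1}$$
As $|x|/t$ runs from $0$ to $\infty$, the exponent $\sigma$ moves from $\frac1p$ to $\frac1{p(p-1)}$. It is constant only for $p=2$, where (6.1) is the Davies–Mandouvalos estimate in this region.

*Rank two, no Euclidean factor.* If $\rho$ makes angles $\vartheta_1,\vartheta_2$ with the walls, then
$$\kappa=\frac\pi{\arctan(\sqrt{p-1}\tan\vartheta_1)+\arctan(\sqrt{p-1}\tan\vartheta_2)}.$$
For $SL_3(\mathbb R)/SO(3)$ both angles are $\pi/6$, which gives (1.6). For $\mathbb H^n\times\mathbb H^n$ both are $\pi/4$, and $D=2+2\pi/\arccos\frac{2-p}p$. Thus $D$ is not additive under products when $p\neq2$.

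*Any rank $\ell\ge2$, no Euclidean factor.* As $p$ runs through $(1,\infty)$, the cone $\mathcal C_p$ increases strictly from a ray to a half-space. Hence $D$ decreases strictly from $\infty$ to $\ell+2$.

### 6.2 An auxiliary lemma

**Lemma 6.1.** *If $\ell=1$ or $|p-4|<2\sqrt2$, then every $w\in\overline{\mathfrak a^+}$ is admissible.*

**Proof.** On the sphere $|\xi|=r$, the function $\langle\xi,w\rangle-H(\xi)$ is affine and non-constant. So it has a unique, non-degenerate maximum there, with value $Y(r)-r^p$, where
$$Y(r)=\Big|rw+\frac2{p-1}r^{p-1}\rho\Big|.$$
The global maximum is positive, so it is attained at some $r>0$. It suffices to show that $Y(r)-r^p$ has only one critical point and that this point is non-degenerate. Both facts follow if $r^{1-p}Y'(r)$ has negative derivative.

For $\ell=1$ we have $r^{1-p}Y'=wr^{1-p}+2\rho/r$, and the claim is clear.

In general, $Y^2=a_1r^2+a_2r^p+a_3r^{2p-2}$ with $a_1,a_2\ge0$ and $a_3>0$. Assign to the numbers $1$, $p/2$, $p-1$ probabilities proportional to these three terms. Let $m$ be the mean and $\mathrm{Var}$ the variance of this distribution. Then
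$$\frac{rY'}Y=m,\qquad rm'=2\,\mathrm{Var},\qquad\mathrm{Var}\le(m-1)(p-1-m)=m(p-m)-(p-1).$$
Since $r^{1-p}Y'=mYr^{-p}$, it follows that
$$r\frac d{dr}\log\big(r^{1-p}Y'\big)=\frac{2\,\mathrm{Var}}m+m-p\le\frac{m(p-m)-2(p-1)}m\le\frac{p^2-8p+8}{4m}.$$
The right-hand side is negative for $|p-4|<2\sqrt2$. ∎
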